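\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title[On the complexity of minimal subshifts]{On the complexity of minimal subshifts and Toeplitz words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity functions of minimal subshifts up to asymptotic equivalence, together with the optimal rescaling of the argument. Let $f$ be non-decreasing and submultiplicative, with $f(n)\geq n+1$. For every $\lambda>2$ there is a strictly ergodic subshift whose complexity function $p$ satisfies $p(n)=O(f(n))$ and $f(n)=O(p(\lambda n))$. When $f$ is subexponential, the subshift is generated by a binary regular Toeplitz word.

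We also show that the statement fails for $\lambda=2$, and that for $\lambda<2$ it fails even if arbitrary subshifts are allowed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite alphabet $\Sigma$, and let $T$ be the shift map on $\Sigma^{\N}$, where $\N=\{1,2,\dots\}$. By a subshift we mean a closed set $\emptyset\neq\X\subseteq\Sigma^{\N}$ with $T\X\subseteq\X$. Its factors are the finite words that appear in its elements, and its complexity function is
$$p_\X(n)=\#\{u\in\Sigma^n\ |\ u\ \text{is a factor of}\ \X\}.$$
The function $p_w$ of a single word $w$, finite or infinite, is defined in the same way. A subshift is minimal if each of its orbits is dense, and strictly ergodic if, in addition, it carries only one invariant probability measure.

Call a function $f\colon\N\to[1,\infty)$ \emph{admissible} if for all $m,n$:
\begin{enumerate}[(i)]
\item $f(n)\leq f(n+1)$;
\item $f(m+n)\leq f(m)f(n)$;
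\item $f(n)\geq n+1$.
\end{enumerate}
Unbounded complexity functions are admissible, condition (iii) being due to Morse and Hedlund \cite{MH}. Throughout, non-integer arguments are rounded up. We write $f\preceq g$ when $f(n)=O(g(Dn))$ for some $D>0$, and call $f,g$ asymptotically equivalent, $f\sim g$, when $f\preceq g\preceq f$.

Greenfeld, Moreira and Zelmanov \cite[Theorem 1.1]{GMZ} proved that every admissible function is equivalent to the complexity function of a recurrent word. Their words contain arbitrarily long blocks of zeros, so the resulting subshifts are not minimal. For minimal subshifts, where particular families of functions had been realized earlier (see e.g.\ \cite{Cas,CK}), they obtained $f(n)\preceq p_\X(n)\preceq nf(n)$ in \cite[Proposition 1.2]{GMZ}, and they added unique ergodicity in \cite{GMZ2}. The strongest result we know of is due to Greenfeld, Leemann, Moreira and Zelmanov \cite[Theorem 1.8]{GLMZ}: if $g$ is non-decreasing, unbounded and submultiplicative, then $p_\X(n)\sim ng(n)$ for some strictly ergodic, cube-free $\X$. This does not cover all admissible functions, since $f(n)/n$ may oscillate wildly.

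Our main theorem covers all of them. It also replaces asymptotic equivalence by a finer comparison.

\begin{thm}\label{thm:main}
Let $f$ be admissible and let $\lambda>2$. Then there exist a strictly ergodic subshift $\X$ and a constant $C$ such that
$$p_\X(n)\leq Cf(n)\quad\text{and}\quad f(n)\leq Cp_\X(\lambda n)\qquad\text{for all}\ n\in\N.$$
If $f$ is subexponential, then $\X$ can be taken to be the orbit closure of a regular Toeplitz word over $\{0,1\}$.
\end{thm}

The range $\lambda>2$ cannot be enlarged.

\begin{thm}\label{thm:sharp}
There is a subexponential admissible function $f$ with the following property. Let $\X$ be any subshift such that, for some $a,b,C>0$,
$$p_\X(an)\leq Cf(n)\quad\text{and}\quad f(n)\leq Cp_\X(bn)\qquad\text{for all}\ n\in\N.$$
Then $b\geq 2a$, and $\X$ is not cube-free. If $\X$ has no periodic points, in particular if it is minimal, then $b>2a$.
\end{thm}

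In particular, this function lies outside the scope of \cite[Theorem 1.8]{GLMZ}, and the cube-freeness achieved there cannot be required in Theorem \ref{thm:main}. We do not know whether $\lambda=2$ is always attainable by subshifts with periodic points.

The hypothesis of \cite[Theorem 1.1]{GMZ} is slightly weaker than admissibility. Under that same hypothesis we obtain:

\begin{cor}\label{cor:equiv}
Suppose that $f\colon\N\to\N$ is non-decreasing and that $n+1\leq f(n)$ and $f(2n)\leq f(n)^2$ for all $n$. Then $f\sim p_\X$ for a strictly ergodic subshift $\X\subseteq\{0,1\}^\N$. Consequently, up to asymptotic equivalence, strictly ergodic subshifts have exactly the same complexity functions as arbitrary subshifts.
\end{cor}

The proof of Theorem \ref{thm:main} has two parts. First, for a given scale $N$, we produce about $f(N)/N$ sparse binary words of length slightly above $2N$, which differ in the distances between their $1$'s. The $1$'s must be spread out so that short windows see few patterns. This leads to a bin packing problem, and the number $2$ is the number of bins. Second, we superimpose these words on a periodic background whose period tends to infinity very slowly. The words written on one background become part of a later background, and this gives minimality.

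Several ingredients have precedents. Zero blocks of variable length, and the listing of many words one after another, are used in Cases II and III of \cite[Section 3]{GMZ}. The closest relative of our constant $2$ is a theorem of Mauduit and Moreira \cite[Theorems 4.2 and 5.1]{MM}: for an increasing admissible $f$ of exponential growth, some word with $p_w\leq f$ has entropy greater than half the exponential growth rate of $f$, and one half is best possible. Their work concerns entropy under the exact bound $p_w\leq f$, whereas we compare the functions at every length, allow multiplicative constants, and impose minimality. We borrow from it the use of words with widely separated $1$'s, and the test functions $\max\{n+1,e^{hn}\}$, from which the function in Theorem \ref{thm:sharp} is assembled.

An application to the growth of simple algebras closes the paper.

\section{Submultiplicative functions, Toeplitz words and packings}

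Logarithms are natural, and we put $f(0)=1$. For admissible $f$, Fekete's lemma gives $\lim\frac1n\log f(n)=\inf\frac1n\log f(n)$. We call $f$ subexponential if this number is zero.

\begin{lem}\label{lem:hull}
If $f$ is as in Corollary \ref{cor:equiv}, then there is an admissible $g$ with $g(n)\leq f(n)\leq g(2n)$ for all $n$.
\end{lem}

\begin{proof}
Let $g(n)$ be the minimum of $f(n_1)\cdots f(n_r)$ over all finite sequences of positive integers with sum at least $n$. Then $g$ is admissible and $g\leq f$. Suppose that $\sum n_i\geq2n$. If some $n_i\geq n$, then $\prod f(n_i)\geq f(n)$. Otherwise, for each $i$ there is $j$ with $n\leq2^jn_i<2n$, so that $\log f(n)\leq2^j\log f(n_i)\leq\frac{2n}{n_i}\log f(n_i)$. Multiplying by $n_i/2n$ and summing, we again get $\prod f(n_i)\geq f(n)$.
\end{proof}

A position $t$ of an infinite word $w=w_1w_2\cdots$ is \emph{$q$-periodic} if $w_{t'}=w_t$ whenever $t'\equiv t\pmod q$. The word is \emph{Toeplitz} if each position is $q$-periodic for some $q$. It is \emph{regular} if, for suitable $q$, the density of the $q$-periodic positions is arbitrarily close to $1$. We use two classical theorems:
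\begin{itemize}
\item The orbit closure of a binary regular Toeplitz word is strictly ergodic (Jacobs and Keane \cite{JK}).
\item For $0<h<\log|\Sigma|$ there is a strictly ergodic subshift $\X$ over $\Sigma$ with $\lim\frac1n\log p_\X(n)=h$ (Grillenberger \cite{Gr}).
\end{itemize}

The rest of this section concerns the following notion. Up to normalization, it is that of a dual feasible function in bin packing; see \cite{FS}.

\begin{defn}
Let $Y,N>0$. A \emph{$(Y,N)$-gauge} is a non-decreasing function $\tau\colon(0,\infty)\to[0,N]$ such that $\tau(y_1)+\cdots+\tau(y_r)\leq N$ whenever $y_1+\cdots+y_r\leq Y$.
\end{defn}

\begin{lem}\label{lem:gauge}
Let $f$ be admissible, and let $N\in\N$, $R>1$ and $Y$ satisfy $f(N)=R^Y$. Then
$$\tau(y)=\max\{n\in\{0,\dots,N\}\ |\ f(n)<R^y\}$$
is a $(Y,N)$-gauge, and $f(n)\geq R^y$ for every integer $n$ with $\tau(y)<n\leq N$.
\end{lem}

\begin{proof}
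If $\sum y_t\leq Y$, then $f(\sum\tau(y_t))\leq\prod f(\tau(y_t))<R^Y=f(N)$, so $\sum\tau(y_t)<N$. The remaining assertions follow from the definition of $\tau$.
\end{proof}

In the next two lemmas, $M$ is a positive integer, $\eps=1/M$ and $K=50M^2$. An interval is a non-empty set of consecutive integers. For a sequence $(z_i)$ we write $z(I)=\sum_{i\in I}z_i$.

\begin{lem}\label{lem:small}
There is $\eta_0>0$, depending only on $M$, with the following property. For every $(Y,N)$-gauge $\tau$ with $1<Y\leq K$ there exist $k\leq2K$ and $z_1,\dots,z_k\in(0,1-\eta_0]$, with sum $Y-1$, such that
$$\sum_{t=1}^r\tau(1+z(I_t))\leq(2+\eps)N$$
for every partition of $\{1,\dots,k\}$ into intervals $I_1,\dots,I_r$.
\end{lem}

\begin{proof}
Put $H=2K$ and $\eta_0=H^{-HM-1}$. As $j$ ranges over $\N$ and $\eta$ over the $HM$ numbers $H^{-2},H^{-3},\dots,\eta_0$, the segments $(1+j-H\eta,1+j-\eta]$ are pairwise disjoint. The total increase of $\tau$ is at most $N$, so one of these values of $\eta$ satisfies
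\begin{equation}\label{eq:flat}
\tau(1+j-\eta)\leq\tau(1+j-H\eta)+\frac{N}{HM}\qquad\text{for all}\ j\in\N.
\end{equation}
Let $\rho=1-\eta\geq\frac12$ and $k=\lceil(Y-1)/\rho\rceil\leq H$. Set $z_2=\cdots=z_k=\rho$ and $z_1=Y-1-(k-1)\rho\in(0,\rho]$.

Consider a partition $I_1,\dots,I_r$, listed from left to right. Write $j_t=|I_t|$ and $s=j_2+\cdots+j_r<H$, and put
$$y_1=1+z(I_1)=Y-s\rho,\qquad y_t=1+j_t-H\eta\quad(t\geq2).$$
For $t\geq2$ we have $1+z(I_t)\leq1+j_t-\eta$. Since $r\leq H$, inequality \eqref{eq:flat} gives
$$\sum_t\tau(1+z(I_t))\leq\sum_t\tau(y_t)+\eps N.$$
It therefore suffices to show that the $y_t$ of each parity have sum at most $Y$. We use $1+j_t\leq j_{t-1}+j_t$ for $t\geq3$. If $r\leq2$, the odd sum is $y_1\leq Y$. If $r\geq3$, it is at most
$$(Y-s\rho)+s-H\eta=Y+(s-H)\eta\leq Y.$$
The even sum is empty if $r=1$, and otherwise it is at most $1+s-H\eta\leq1+s\rho\leq Y$.
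\end{proof}

\begin{lem}\label{lem:large}
Let $\tau$ be a $(Y,N)$-gauge with $Y\geq K$, and let $\sigma=1+\eps/10$. If $j_1,\dots,j_r$ are positive integers with sum at most $Y$, then
$$\sum_{t=1}^r\tau(\sigma(1+j_t))\leq(2+\eps)N.$$
\end{lem}

\begin{proof}
Put $\gamma=\eps/5$, so that $\sigma=1+\gamma/2$ and $Y\geq2/\gamma^2$. Regard $y_t=\sigma(1+j_t)$ as the size of an item. The total size is at most $2\sigma Y=(2+\gamma)Y$. Call the item big if $j_t\geq\gamma Y$, and small otherwise. There are at most $1/\gamma$ big items, and each small item has size at most $2\gamma Y$.

Take two bins. If there are big items, put one of them in the first bin and all the others in the second. The load of the second bin is then at most
$$\sigma(Y-\gamma Y+1/\gamma)\leq(1+\gamma/2)(1-\gamma/2)Y\leq Y.$$
Now add small items, one at a time, as long as this can be done with the receiving bin having load at most $Y$. In the end each bin has load at most $Y$ or holds a single item, so it contributes at most $N$ to $\sum\tau(y_t)$.

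If some items are left over, then both loads exceed $(1-2\gamma)Y$, so the leftover items have total size at most $5\gamma Y=Y/M$. Applying the gauge property to $M$ copies of each of them shows that they contribute at most $N/M$.
\end{proof}

These estimates are converted into distances between $1$'s by the following observation.

\begin{lem}\label{lem:spacing}
Suppose that a number $d_I\geq0$ is assigned to each interval $I\subseteq\{1,\dots,k\}$, and that $\sum_t d_{I_t}\leq S$ for every partition of $\{1,\dots,k\}$ into intervals $I_t$. Then there are $a_1,\dots,a_k\geq0$ with sum at most $S$ such that $a(I)\geq d_I$ for all $I$.
\end{lem}

\begin{proof}
Let $x_j$ be the maximum of $\sum_t d_{I_t}$ over the partitions of $\{1,\dots,j\}$ into intervals, and let $x_0=0$. Then $x_j\geq x_i+d_{\{i+1,\dots,j\}}$ for $i<j$. Take $a_j=x_j-x_{j-1}$.
\end{proof}

\section{Construction}\label{sec:construction}

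Let $f$ be admissible and subexponential, and let $\lambda>2$. Fix an integer $M\geq3$ such that $\eps=1/M$ satisfies
$$(2+5\eps)(1+\eps)\leq\lambda.$$
Put $K=50M^2$ and $\delta=\eps/(2K)$. The constants $C_1,C_2,C_3$ below depend only on $M$.

For $n\in\N$, let $\nu(n)$ be the largest $m\leq n$ with $\sum_{j=0}^m\binom nj\leq f(n)$. Since $f(n)\geq n+1$, we have $\nu(n)\geq1$. Let $S_n$ be the set of binary words of length $n$ in which $1$ occurs at most $\nu(n)$ times. Thus $|S_n|\leq f(n)$.

\subsection{One scale}

\begin{prop}\label{prop:block}
For every $q\in\N$ there is an integer $N^*(q)\geq Mq$ such that for every integer $N\geq N^*(q)$ there is a binary word $B=B(N,q)$ with the following properties.
\begin{enumerate}[(a)]
\item The length of $B$ and the positions of all its $1$'s are divisible by $q$. The word $B$ begins and ends with $0^N$, and $|B|\leq14f(N)$.
\item There is a set $W$ of at least $f(N)/N$ words of length $L=\lceil(2+3\eps)N\rceil$, each beginning with $1$, such that $0^Nx0^N$ is a factor of $B$ for every $x\in W$.
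\item If $n\leq N$, then $p_B(n)\leq C_1f(n)$. If $n\leq\delta N$, then all length-$n$ factors of $B$ belong to $S_n$.
\end{enumerate}
\end{prop}

\begin{proof}
In each of the two cases below we choose $k\geq1$, real numbers $a_1,\dots,a_k\geq0$ and positive integers $r_1,\dots,r_k$ such that
\begin{equation}\label{eq:data}
\sum_ia_i\leq(2+\eps)N,\qquad q\sum_ir_i\leq\eps N,\qquad\prod_ir_i\geq\frac{f(N)}N.
\end{equation}
We first explain how these data produce $B$.

Let $G_i$ consist of the $r_i$ smallest multiples of $q$ that are at least $a_i+\eps N/k$. Each $(g_1,\dots,g_k)\in G_1\times\cdots\times G_k$ satisfies $\sum g_i<(2+3\eps)N$. It therefore defines a word of length $L$ whose $1$'s are in positions
$$1,\quad1+g_1,\quad\dots,\quad1+g_1+\cdots+g_k.$$
Let $W$ be a set of exactly $\lceil f(N)/N\rceil$ such words. Choose integers $P,Q\in[N,2N]$ such that $q$ divides both $P+1$ and $P+L+Q$. Let $B$ be the concatenation of the words $0^Px0^Q$, $x\in W$, in any order. Since $L\leq3N$ and $|W|\leq2f(N)/N$, properties (a) and (b) hold.

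For (c), consider a factor of $B$ of length $n\leq N$. If it contains at most one $1$, then it lies in $S_n$. Otherwise its $1$'s are consecutive $1$'s of a single $x\in W$. The distances between them are then $(g_i)_{i\in I}$ for an interval $I$, and we say that the factor has \emph{type} $I$. If a factor of length $n$ and type $I$ exists, then
\begin{equation}\label{eq:type}
n>g(I)\geq a(I)+\eps N/k.
\end{equation}

\medskip
\noindent\textit{Case I: $f(N)\leq N^K$.}
Apply Lemma \ref{lem:gauge} with $R=N$, so that $1<Y\leq K$. Take $k$ and $z_1,\dots,z_k$ from Lemma \ref{lem:small}. By Lemma \ref{lem:spacing} there are $a_i\geq 0$ with sum at most $(2+\eps)N$ such that
$$a(I)\geq\tau(1+z(I))\qquad\text{for every interval}\ I.$$
Let $r_i=\lceil N^{z_i}\rceil$. Then $\prod r_i\geq N^{Y-1}=f(N)/N$. Moreover, $q\sum r_i\leq4KqN^{1-\eta_0}$, which is at most $\eps N$ once $N$ is large in terms of $q$. Thus \eqref{eq:data} holds.

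If $n\leq\delta N$, then \eqref{eq:type} is impossible because $k\leq2K$, so all length-$n$ factors lie in $S_n$. Now let $n\leq N$, and suppose that some length-$n$ factor has type $I$. By \eqref{eq:type} and Lemma \ref{lem:gauge}, $f(n)\geq N^{1+z(I)}$. Such a factor is determined by the position of its first $1$ and by $(g_i)_{i\in I}$. Hence the number of these factors is at most
$$N\prod_{i\in I}r_i\leq2^kN^{1+z(I)}\leq4^Kf(n).$$
There are at most $4K^2$ intervals, so (c) holds with $C_1=1+4^{K+1}K^2$.

\medskip
\noindent\textit{Case II: $f(N)>N^K$.}
Let $R=N/\log f(N)\leq N$. As $f$ is subexponential, we can make $R$ as large as we wish by increasing $N^*(q)$. Apply Lemma \ref{lem:gauge} with this $R$; then $Y=\log f(N)/\log R>K$. Let $k=\lfloor Y\rfloor$ and $\sigma=1+\eps/10$. By Lemmas \ref{lem:large} and \ref{lem:spacing} there are $a_i\geq 0$ with sum at most $(2+\eps)N$ such that
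$$a(I)\geq\tau(\sigma(1+|I|))\qquad\text{for every interval}\ I.$$
Let $r_i=\lceil R\rceil$ for all $i$. Then $\prod r_i\geq R^{Y-1}\geq f(N)/N$, and $q\sum r_i\leq2qRY=2qN/\log R\leq\eps N$ for large $R$. Thus \eqref{eq:data} holds.

We prove (c) by showing that every factor of length $n\leq N$ lies in $S_n$. Take one of type $I$, and let $m=1+|I|$ be the number of its $1$'s. By \eqref{eq:type} and Lemma \ref{lem:gauge}, $f(n)\geq R^{\sigma m}$. With $t=en/m$ we have the standard bound $\sum_{j=0}^m\binom nj\leq t^m$, so it suffices to check that $t^m\leq f(n)$. This is clear if $t\leq R^\sigma$. If $t>R^\sigma$ and $R$ is large, then
$$m\log t=en\frac{\log t}t\leq en\frac{\sigma\log R}{R^\sigma}\leq\frac n{2R}=\frac n{2N}\log f(N)\leq\log f(n).$$
The last step uses $f(N)\leq f(n)^{\lceil N/n\rceil}\leq f(n)^{2N/n}$.
\end{proof}

\begin{exmpl}
Let $f(n)=(n+1)^{3/2}$ and let $N$ be large. We are in Case I, with $k=1$, $a_1=\tau(Y)=N-1$ and $r_1=\lceil f(N)/N\rceil$. Each word of $W$ has exactly two $1$'s, and the distance between them takes about $\sqrt N$ values near $(1+\eps)N$. No window of length $N$ detects this distance, while windows of length $\lambda N$ do.
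\end{exmpl}

\subsection{All scales}

Let $N_1=1$, and let $N_{j+1}$ be the least integer $N\geq(1+\eps)N_j$ with $f(N)\geq2f(N_j)$. Put $\mathcal N=\{N_1,N_2,\dots\}$.

\begin{lem}\label{lem:scales}
For every $n\in\N$:
\begin{enumerate}[(a)]
\item $\sum_{N\in\mathcal N,\,N\leq n}f(N)\leq2f(n)$;
\item at most $C_2$ elements of $\mathcal N$ lie between $n$ and $n/\delta$;
\item some $N\in\mathcal N$ satisfies $N\leq(1+\eps)n$ and $f(n)\leq2f(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from $f(N_{j+1})\geq2f(N_j)$ and $N_{j+1}\geq(1+\eps)N_j$, respectively. For (c), let $N_j\leq n<N_{j+1}$. If $f(n)<2f(N_j)$, take $N=N_j$. Otherwise $N_j+1\leq n<(1+\eps)N_j$, by the minimality of $N_{j+1}$. In that case $N_{j+1}=\lceil(1+\eps)N_j\rceil\leq(1+\eps)n$, and we take $N=N_{j+1}$.
\end{proof}

For binary words of equal length, $\oplus$ denotes letterwise addition modulo $2$. We define words $u_i,v_i,c_i$ and integers $q_i,n_i$ for $i\geq0$, maintaining the following conditions:
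\begin{itemize}
\item $u_i$ and $v_i$ have length $q_i$ and differ exactly in their last letter;
\item $|c_i|$ is a positive multiple of $q_i$;
\item $n_i\geq N^*(q_i)$.
\end{itemize}
Start with $u_0=c_0=0$, $v_0=1$, $q_0=1$ and $n_0=N^*(1)$. The passage from $i$ to $i+1$ has two steps.

\medskip
\noindent\textit{Step 1: The next background.}
Choose a multiple $q_{i+1}$ of $q_i$ with
$$q_{i+1}\geq\max\{n_i,\ 2^{i+1}(|c_i|+q_i)\},$$
and put
$$u_{i+1}=u_i^{e_i}c_iu_i,\qquad v_{i+1}=u_i^{e_i}c_iv_i,$$
where $e_i\geq1$ is the integer for which these words have length $q_{i+1}$.

\medskip
\noindent\textit{Step 2: Writing on the old background.}
Let $n_{i+1}=N^*(q_{i+1})>q_{i+1}$. Concatenate the words $B(N,q_i)$ over all $N\in\mathcal N$ with $n_i\leq N<n_{i+1}$, in increasing order of $N$. Append at least one and at most $q_{i+1}$ zeros, so that the length becomes divisible by $q_{i+1}$. Call the result $D_i$, and put
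$$c_{i+1}=u_i^{|D_i|/q_i}\oplus D_i.$$
All $1$'s of $D_i$ are in positions divisible by $q_i$. Hence $c_{i+1}$ is a concatenation of copies of $u_i$ and $v_i$.

\medskip
By Proposition \ref{prop:block}(a) and Lemma \ref{lem:scales}(a), $|c_{i+1}|\leq28f(n_{i+1})+q_{i+1}$. Therefore
\begin{equation}\label{eq:sizes}
q_i<n_i\leq q_{i+1}\quad\text{and}\quad|c_i|\leq29f(n_i)\qquad\text{for all}\ i\geq0.
\end{equation}
Each $u_i$ is a prefix of $u_{i+1}$. We let $w=\lim u_i$, and we let $\X$ be the orbit closure of $w$, so that $p_\X=p_w$.

\section{Ergodicity and complexity of $\X$}

The words $u_{i+1},v_{i+1},c_{i+1}$ are concatenations of copies of $u_i,v_i,c_i$. It follows that, for every $i$, so is $w$. Note also that every $c_i$ is a factor of $w$.

\begin{lem}\label{lem:toeplitz}
The word $w$ is a regular Toeplitz word. In particular, $\X$ is strictly ergodic.
\end{lem}

\begin{proof}
Cut $w$ into consecutive pieces of length $q_{i+1}$. Each piece is $u_{i+1}$, or $v_{i+1}$, or one of the pieces obtained by cutting $c_{i+1}$ in the same way. In all cases it begins with $e_i$ words from $\{u_i,v_i\}$. Hence every position $t\leq e_iq_i$ that is not divisible by $q_i$ is $q_{i+1}$-periodic. This includes all $t<q_i$, so $w$ is Toeplitz. The density of the $q_{i+1}$-periodic positions is at least
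$$\frac{e_i(q_i-1)}{q_{i+1}}\geq(1-2^{-i-1})\Big(1-\frac1{q_i}\Big),$$
which tends to $1$.
\end{proof}

\begin{lem}\label{lem:D}
We have $p_{D_i}(n)\leq C_3f(n)$ for all $i\geq0$ and $n\in\N$.
\end{lem}

\begin{proof}
The blocks $B(N,q_i)$ of $D_i$ with $N\leq n$ have total length at most $28f(n)$, which bounds the number of length-$n$ factors starting in them. All later blocks begin and end with $0^n$. So any other length-$n$ factor is $0^n$, or is a factor of a single block with $N>n$. By Proposition \ref{prop:block}(c), the word $0^n$ and the factors of all blocks with $N\geq n/\delta$ lie in the one set $S_n$. At most $C_2$ blocks remain, and each has at most $C_1f(n)$ factors of length $n$. Take $C_3=29+C_1C_2$.
\end{proof}

\begin{lem}\label{lem:upper}
We have $p_w(n)=O(f(n))$.
\end{lem}

\begin{proof}
For non-empty finite words $x,y$ we have
\begin{equation}\label{eq:concat}
p_{xy}(n)\leq p_x(n)+p_y(n)+n,\qquad p_{x^\infty}(n)\leq p_x(n)+n.
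\end{equation}
Indeed, fewer than $n$ windows of length $n$ cross a given boundary, and each factor of $x^\infty=xxx\cdots$ has an occurrence starting in the first copy of $x$.

Fix $n\geq n_0$, and let $A_l$ be the largest of $p_{u_l}(n),p_{v_l}(n),p_{c_l}(n)$. By \eqref{eq:concat}, both $p_{u_{l+1}}(n)$ and $p_{v_{l+1}}(n)$ are at most $3A_l+3n$.

Next, compare a window of $c_{l+1}$ with the window of $D_l$ in the same positions. If the latter is $0^n$, then the former is a factor of $u_l^\infty$. If the latter contains a $1$, then its content determines its starting position modulo $q_l$, and hence determines the content of the former. By Lemma \ref{lem:D} and \eqref{eq:concat}, $p_{c_{l+1}}(n)\leq A_l+n+C_3f(n)$. Altogether,
\begin{equation}\label{eq:rec}
A_{l+1}\leq3A_l+(C_3+3)f(n).
\end{equation}

Choose $i$ with $n_i\leq n<n_{i+1}$. By \eqref{eq:sizes}, the words $u_i,v_i,c_i$ have length at most $29f(n)$, so $A_i\leq29f(n)$. Two applications of \eqref{eq:rec} give $A_{i+2}\leq(4C_3+273)f(n)$.

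Finally, $w$ is a concatenation of copies of $u_{i+2},v_{i+2},c_{i+2}$, each of length at least $q_{i+2}\geq n_{i+1}>n$. A window of length $n$ lies within one of these three words, or crosses the boundary in one of the nine ordered pairs of them. Thus $p_w(n)\leq3A_{i+2}+9n=O(f(n))$.
\end{proof}

\begin{lem}\label{lem:lower}
We have $f(n)\leq2Mp_w(\lambda n)$ for all sufficiently large $n$.
\end{lem}

\begin{proof}
Take $N\in\mathcal N$ from Lemma \ref{lem:scales}(c). If $n$ is large, then $n_i\leq N<n_{i+1}$ for some $i\geq0$. Let $W$ and $L$ be as in Proposition \ref{prop:block}(b) for the block $B(N,q_i)$, and put $E=\lfloor2\eps N\rfloor\leq N$.

For $x\in W$ and $q_i\leq t\leq E$, the word $0^tx0^{E-t}$ occurs in $D_i$. In the same positions, $c_{i+1}$ has a factor
$$y\oplus(0^tx0^{E-t}),$$
where $y$ has period $q_i$. Since $t\geq q_i$, the first $q_i$ letters of this factor are those of $y$. So the factor determines $y$, and then it determines $0^tx0^{E-t}$. As $x$ begins with $1$, it determines $t$ and $x$.

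Since $q_i\leq\eps N$, there are at least $\eps N$ values of $t$. Hence $p_w(L+E)\geq\eps N|W|\geq\eps f(N)\geq\eps f(n)/2$. It remains to note that $L+E\leq\lceil(2+5\eps)N\rceil\leq\lceil\lambda n\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is enough to prove the two inequalities for large $n$. For subexponential $f$, combine Lemmas \ref{lem:toeplitz}, \ref{lem:upper} and \ref{lem:lower}. Otherwise, let $h=\lim\frac1n\log f(n)>0$. By Grillenberger's theorem there is a strictly ergodic $\X$ of entropy $3h/4$, over a sufficiently large alphabet. By Fekete's lemma, for large $n$,
$$p_\X(n)\leq e^{hn}\leq f(n)\leq e^{3hn/2}\leq p_\X(2n).$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
By Lemma \ref{lem:hull} we may assume that $f$ is admissible. If it is subexponential, apply Theorem \ref{thm:main}. If not, then $f(n)\sim2^n$, and any strictly ergodic binary subshift of positive entropy will do. For the last assertion, note that a bounded complexity function is equivalent to that of a fixed point.
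\end{proof}

\begin{rem}
If the inequalities of Theorem \ref{thm:main} are only required for large $n$, then the proof gives a constant $C$ that depends on $\lambda$ alone.
\end{rem}

\section{Optimality of the constant}

We now turn to Theorem \ref{thm:sharp}.

\subsection{Proof strategy}

We use a function which, infinitely often, comes down to linear size and then grows like $e^{hn}$, with $h$ small, for a long time. At a scale of linear complexity some Rauzy graph has boundedly many branching vertices, an observation going back to Boshernitzan \cite{Bo}. In such a graph, a path can accumulate substantial information only through the lengths of its stays on short cycles. The bound $e^{hn}$ restricts how many lengths can occur, and this caps the entropy at about $h/2$. In the absence of periodic points the lengths lie in sparse arithmetic progressions, which pushes the entropy slightly below $h/2$.

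\begin{prop}\label{prop:entropy}
Let $\X$ be a subshift and let $C\geq1$. Suppose that, for all $h$ in some sequence of positive numbers tending to $0$,
\begin{equation}\label{eq:hyp}
p_\X(n)\leq C\max\{\mu,e^{hn}\}\quad\text{for all}\ n,\qquad\text{where}\ \mu=\frac1h\log\frac1h.
\end{equation}
Put $\beta=(1+\theta)h/2$, and assume one of the following:
\begin{enumerate}[(i)]
\item $\theta\in(0,\frac12]$ is fixed;
\item $\X$ has no periodic points, and $\theta=-1/\log(1/h)$;
\item $\X$ is cube-free, and $\theta\in(-1,0)$ is fixed.
\end{enumerate}
Then $p_\X(n)=O(\mu^5n^4e^{\beta n})$ for all $n$ and all sufficiently small $h$ in the sequence, with an implied constant independent of $n$ and $h$.
\end{prop}

\subsection{Auxiliary lemmas}

In this subsection we work under the assumptions of Proposition \ref{prop:entropy}, with $h$ small. Implied constants depend only on $C$.

As $e^{h\mu}=1/h\leq\mu$, we have $p_\X(n)\leq C\mu$ for integers $n\leq\mu$. Put $s=\lceil1/h\rceil=o(\mu)$ and $\X'=T^s\X\subseteq\X$. Every factor of $\X'$ extends by $s$ letters to the left to a factor of $\X$, and
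\begin{equation}\label{eq:shift}
p_\X(n)\leq p_\X(s+n)\leq C\mu\,p_{\X'}(n).
\end{equation}
There are at least $\mu/10$ multiples of $4$ in $[\mu/2,\mu-1]$. Hence one of them, say $\ell$, satisfies
$$p_{\X'}(\ell+1)-p_{\X'}(\ell)\leq A:=10C.$$

Consider the Rauzy graph of $\X'$ of order $\ell$. Its vertices are the factors of length $\ell$, and each factor of length $\ell+1$ is an edge from its prefix to its suffix. It has at most $C\mu$ edges. The out-degrees satisfy $\deg v\geq1$ and $\sum_v(\deg v-1)\leq A$. Paths are directed and may repeat vertices. A path $\pi$ with $|\pi|$ edges spells a word of length $\ell+|\pi|$, which determines it. We call $\pi$ \emph{legal} if this word is a factor of $\X'$.

A \emph{short cycle} is a simple cycle of length at most $\ell/4$. A path that starts or ends on a short cycle $\Gamma$ of length $q$ runs along $\Gamma$ if and only if its word has period $q$. Indeed, paths along $\Gamma$ spell words of period $q$, and such a word is determined by its length and by its first, or last, $q$ letters.

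\begin{lem}\label{lem:cycles}
Let $\Gamma,\Gamma'$ be short cycles, possibly equal, of lengths $q,q'$. Every path from $\Gamma$ to $\Gamma'$ of length $d\leq\ell-q-q'$ runs along $\Gamma$. In particular, distinct short cycles have no common vertex.
\end{lem}

\begin{proof}
Let the path spell $z_1\cdots z_{\ell+d}$. The prefix of length $\ell$ has period $q$, and the suffix $z_{d+1}\cdots z_{\ell+d}$ has period $q'$. For $t>\ell$ we have $t-q-q'>d$, so by induction on $t$,
$$z_t=z_{t-q'}=z_{t-q'-q}=z_{t-q}.$$
Thus the whole word has period $q$. For the last assertion, apply this to a path going once around $\Gamma'$ from a common vertex.
\end{proof}

Call a path of positive length \emph{free} if none of its interior vertices lies on a short cycle. A \emph{link} is a free path that starts and ends on short cycles, and whose first edge belongs to no short cycle. Its last edge then belongs to no short cycle either. If a link $\pi$ joins cycles of lengths $q$ and $q'$, we put
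$$\|\pi\|=|\pi|-\ell+q+q'.$$
This number is positive by Lemma \ref{lem:cycles}.

\begin{lem}\label{lem:links}
There are $O(\mu e^{\beta d})$ free paths of length $d$. Moreover,
$$\sum_{\pi\ \mathrm{a\ link}}e^{-\beta\|\pi\|}\leq A':=2^{5A}A.$$
\end{lem}

\begin{proof}
Let $\kappa=4A\log2/\ell$. Then $\kappa=o(h)$, so $\kappa\leq\beta$. Any $\ell/4$ consecutive interior vertices of a free path are distinct, since a repetition would produce a short cycle. The product of the out-degrees of distinct vertices is at most $2^A$. Consequently, the simple random walk that begins with the first edge of a free path $\pi$ follows all of $\pi$ with probability at least
$$2^{-A(1+4|\pi|/\ell)}=2^{-A}e^{-\kappa|\pi|}.$$
It follows that $\sum e^{-\kappa|\pi|}\leq2^A$ over any family of free paths with a common first edge, none of which is a proper initial segment of another.

Applied to the free paths of length $d$, this gives the first claim. It also applies to links, for which there are at most $\sum_v(\deg v-1)\leq A$ possible first edges. Since $e^{-\beta\|\pi\|}\leq e^{-\kappa\|\pi\|}\leq2^{4A}e^{-\kappa|\pi|}$, the second claim follows.
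\end{proof}

\begin{lem}\label{lem:stays}
Let $\Gamma$ be a short cycle of length $q$, let $\pi$ be a link ending on $\Gamma$, and let $\pi'$ be a link starting on $\Gamma$. Let $\mathcal R$ be the set of integers $r\geq\ell$ such that $\pi$, followed by $r-\ell$ steps along $\Gamma$ and then by $\pi'$, is a legal path. If $h$ is small enough, independently of $\Gamma,\pi,\pi'$, then
$$\sum_{r\in\mathcal R}e^{-\beta(r-2q)}\leq\frac1{2A'}.$$
\end{lem}

\begin{proof}
A vertex of $\Gamma$ is a factor of $\X$ of length $\ell\geq4q$ and period $q$. So case (iii) does not arise, and we may assume that $|\theta|\leq\frac12$. In case (ii), the least length of a short cycle tends to infinity as $h\to0$. Otherwise $\X$ would have arbitrarily long factors of a fixed period, and hence a periodic point.

We first claim that for every $L\in\N$,
\begin{equation}\label{eq:runs}
s\cdot\#\{r\in\mathcal R\ |\ r\leq L\}\leq p_\X(L+s+1).
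\end{equation}
For $r\in\mathcal R$ with $r\leq L$, the last edge of $\pi$, the steps along $\Gamma$ and the first edge of $\pi'$ spell a factor $\alpha z\alpha'$ of $\X'$. Here $\alpha,\alpha'$ are letters, $z$ has length $r$ and period $q$, and neither $\alpha z$ nor $z\alpha'$ has period $q$. For each $0\leq t<s$, extend this word by $t$ letters to the left, and then to the right, to a factor of $\X$ of length $L+s+1$. In the extended word, $z$ covers the positions $s+1,\dots,s+q$, because $s+q\leq\ell$. It occupies the maximal interval containing these positions on which the word has period $q$. So the extended word determines $t$ and $r$, which proves \eqref{eq:runs}.

All elements of $\mathcal R$ are congruent modulo $q$. Hence, for each integer $j$, at most $\xi:=1+1/(hq)$ of them satisfy $\lfloor hr\rfloor=j$. By \eqref{eq:runs} and \eqref{eq:hyp}, their number is also $O(h\mu+he^j)$. It is therefore $O(h\mu+\min\{he^j,\xi\})$, and it is zero for $j<\lfloor h\ell\rfloor$. Thus
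\begin{align*}
\sum_{r\in\mathcal R}e^{-\beta r}
&=O\Big(h\mu e^{-\beta\ell}+\sum_{j\in\mathbb Z}\min\{he^j,\xi\}\,e^{-(1+\theta)j/2}\Big)\\
&=O\Big(h\mu e^{-\beta\ell}+\sqrt{h\xi}\,(h/\xi)^{\theta/2}\Big),
\end{align*}
where we summed the two geometric series on either side of $e^j=\xi/h$.

It remains to show that both terms tend to zero after multiplication by $e^{2\beta q}$. For the first, $2q\leq\ell/2$, $\ell\geq\mu/2$ and $\beta\geq h/4$ give
$$h\mu e^{-\beta(\ell-2q)}\leq h\mu e^{-h\mu/16}=h^{1/16}\log(1/h).$$
For the second, note that $h\xi=h+1/q$. If $q\leq1/h$, then $e^{2\beta q}\leq e^{3/2}$ and $h\xi\leq2/q$. If $q>1/h$, then $e^{2\beta q}\leq e^{3h\mu/8}=h^{-3/8}$ and $h\xi\leq2h$. In either event,
$$e^{2\beta q}\sqrt{h\xi}=O(q^{-1/2}+h^{1/8}).$$
In case (i) this is bounded, and $(h/\xi)^{\theta/2}\leq h^{\theta/2}\to0$. In case (ii) it tends to zero, and $(h/\xi)^{\theta/2}\leq e^{3/2}$ because $\xi/h\leq h^{-3}$.
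\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
A \emph{chain} is a legal path made of links $\pi_1,\dots,\pi_k$, $k\geq1$, where $\pi_i$ and $\pi_{i+1}$ are separated by $r_i-\ell\geq0$ steps along a short cycle, of length $q_i$ say. By the definition of $\|\cdot\|$, the length of the chain is at least
$$\sum_{i=1}^k\|\pi_i\|+\sum_{i=1}^{k-1}(r_i-2q_i).$$
We sum first over the $r_i$, using Lemma \ref{lem:stays}, and then over the links, using Lemma \ref{lem:links}. This gives
$$\sum_{\pi\ \mathrm{a\ chain}}e^{-\beta|\pi|}\leq\sum_{k\geq1}(A')^k(2A')^{1-k}=2A'.$$
So there are $O(e^{\beta d})$ chains of length $d$.

Cut an arbitrary legal path at all its visits to short cycles. Each portion between two successive visits is a link or an edge of a short cycle. Hence the path is a concatenation of five parts, some possibly absent: a free path, a path along a short cycle, a chain, a path along a short cycle, and a free path. If the total length is $n$, there are at most $(n+1)^4$ choices for the lengths of the parts. A path along a short cycle is determined by its length and its first vertex. By Lemma \ref{lem:links} and the bound on chains, there are $O(\mu^4n^4e^{\beta n})$ legal paths of length $n$. Their number is $p_{\X'}(\ell+n)\geq p_{\X'}(n)$, and \eqref{eq:shift} completes the proof.
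\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $m_1=3$, $m_{i+1}=m_i^{m_i}$ and $h_i=(\log m_i)/m_i$, so that $h_i$ decreases to $0$. Define
$$f(n)=\max\Big\{n+1,\ \sup_{j\geq1}\min\{e^{h_jn},m_{j+1}\}\Big\}.$$
This is a finite-valued supremum of non-decreasing submultiplicative functions, one of which is $n+1$. So $f$ is admissible. For all $i$ and $n$,
\begin{equation}\label{eq:f}
f(n)\leq2\max\{m_i,e^{h_in}\},\qquad f(m_i^2)\geq m_i^{m_i}.
\end{equation}
For the first inequality, the terms with $j<i$ are at most $m_i$, those with $j\geq i$ are at most $e^{h_in}$, and $n\leq e^{h_in}$ when $n\geq m_i$. The second comes from the term $j=i$. In particular, $f$ is subexponential.

Let $\X,a,b,C$ be as in the theorem. Write $m=m_i$ and $h=h_i/a$. Since $e^{h_i}\leq2$,
$$p_\X(n)\leq Cf(\lceil n/a\rceil)\leq4C\max\{m,e^{hn}\}\qquad\text{for all}\ n.$$
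As $i\to\infty$, we have $\log(1/h)=(1+o(1))\log m$ and $\mu=h^{-1}\log(1/h)=(a+o(1))m$. Thus \eqref{eq:hyp} holds for all large $i$, with a constant independent of $i$. In any of the three cases of Proposition \ref{prop:entropy}, the inequality $f(m^2)\leq Cp_\X(bm^2)$ and \eqref{eq:f} yield
$$m\log m\leq\frac b{2a}(1+\theta)\,m\log m+O(\log m),$$
that is,
\begin{equation}\label{eq:final}
1\leq\frac b{2a}(1+\theta)+O(1/m).
\end{equation}

In case (i), letting $i\to\infty$ and then $\theta\to0$ gives $b\geq2a$. If $\X$ were cube-free, then case (iii) with $\theta$ close to $-1$ would contradict \eqref{eq:final}. If $\X$ has no periodic points and $b=2a$, then case (ii) gives $1/\log(1/h)=O(1/m)$, which is false for large $i$. Finally, $p_\X$ is unbounded, so if $\X$ is minimal then it has no periodic points.
\end{proof}

We end with a consequence of Theorem \ref{thm:main} for algebras. If an associative algebra $\mathcal A$ is generated by a finite-dimensional subspace $V$, its growth function is $\gamma_{\mathcal A}(n)=\dim(V+V^2+\cdots+V^n)$. The equivalence class of $\gamma_{\mathcal A}$ does not depend on $V$.

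\begin{cor}
Let $f$ be as in Corollary \ref{cor:equiv}. Over every field there is a finitely generated simple algebra $\mathcal A$ with $\gamma_{\mathcal A}(n)\sim nf(n)$.
\end{cor}

\begin{proof}
The subshift of Corollary \ref{cor:equiv} is minimal and infinite, so its factors are those of a uniformly recurrent, non-periodic, bi-infinite word $\omega$. By \cite[Theorem 1.2]{N}, each such word gives rise to a finitely generated simple algebra, over any given field, with growth equivalent to $np_\omega(n)$.
\end{proof}

This determines all growth types of the algebras that \cite{N} attaches to infinite minimal subshifts. The special case $f(n)=(n+1)g(n)$, with $g$ non-decreasing and submultiplicative, is \cite[Corollary 1.9]{GLMZ}.

\begin{thebibliography}{99}

\bibitem{Bo} M. Boshernitzan, \emph{A unique ergodicity of minimal symbolic flows with linear block growth}, J. Analyse Math. 44 (1984/85), 77--96.

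\bibitem{Cas} J. Cassaigne, \emph{Constructing infinite words of intermediate complexity}, in: Developments in Language Theory (DLT 2002), Lecture Notes in Comput. Sci. 2450, Springer, 2003, 173--184.

\bibitem{CK} J. Cassaigne and J. Karhum\"aki, \emph{Toeplitz words, generalized periodicity and periodically iterated morphisms}, European J. Combin. 18 (1997), 497--510.

\bibitem{FS} S. P. Fekete and J. Schepers, \emph{New classes of fast lower bounds for bin packing problems}, Math. Program. 91 (2001), 11--31.

\bibitem{GLMZ} B. Greenfeld, P.-H. Leemann, C. G. Moreira and E. Zelmanov, \emph{Polynomial complexity, random graphs, and strict ergodicity}, arXiv:2611.08973.

\bibitem{GMZ} B. Greenfeld, C. G. Moreira and E. Zelmanov, \emph{On the complexity of subshifts and infinite words}, J. Eur. Math. Soc., doi:10.4171/JEMS/1753; arXiv:2408.03403.

\bibitem{GMZ2} B. Greenfeld, C. G. Moreira and E. Zelmanov, \emph{Complexity and recurrence in infinite words and related structures}, arXiv:2508.16840.

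\bibitem{Gr} C. Grillenberger, \emph{Constructions of strictly ergodic systems I. Given entropy}, Z. Wahrscheinlichkeitstheorie verw. Gebiete 25 (1973), 323--334.

\bibitem{JK} K. Jacobs and M. Keane, \emph{0-1-sequences of Toeplitz type}, Z. Wahrscheinlichkeitstheorie verw. Gebiete 13 (1969), 123--131.

\bibitem{MM} C. Mauduit and C. G. Moreira, \emph{Entropy ratio for infinite sequences with positive entropy}, arXiv:1802.10561.

\bibitem{MH} M. Morse and G. A. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. 60 (1938), 815--866.

\bibitem{N} V. Nekrashevych, \emph{Growth of \'etale groupoids and simple algebras}, Internat. J. Algebra Comput. 26 (2016), 375--397; arXiv:1501.00722.

\end{thebibliography}

\end{document}
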